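\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\LARGE\bf On the Persistence of the Peregrine Breather over Long Lead Times under Random Wind Forcing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Simulations of the wind forced nonlinear Schr\"odinger equation indicate that the Peregrine breather survives gusty wind. Since the background wave is modulationally unstable, standard estimates confirm this only if the time $T$ until focusing is at most of order $\ln(1/\sigma)$, where $\sigma$ is the forcing intensity. For spatially uniform wind, it is proved here that the breather is stable up to and through its peak, with constants independent of $T$. For white noise and for correlated gusts with mean growth rate $\Gamma$, it persists whenever $|\Gamma|T+\sigma\sqrt T$ is small. The resulting time scale $\sigma^{-2}$ is the one on which the background amplitude itself changes. A formula for the random focusing time is obtained as well. For wind which varies in space, the logarithmic restriction is shown to be necessary in general.
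\end{abstract}

\section{Introduction}

Rogue waves are rare, but they can determine the design loads of ships and offshore structures. In deep water, the envelope of a narrow-banded wave train is described by the nonlinear Schr\"odinger equation (NLS) \cite{zakharov}, and the rational solution of Peregrine \cite{peregrine} is the standard model of such a wave. It grows out of an almost uniform wave train, reaches three times the background amplitude, and decays again. This growth is slow. A breather which focuses after a lead time $T$ starts as a modulation of relative height of order $1/T$, and it is exposed to the wind throughout.

Wind input and viscosity add a linear gain term to the NLS \cite{leblanc,kharif}. For constant gain $\Gamma$, Onorato and Proment \cite{onorato} constructed approximate breathers for small $|\Gamma t|$, and wind-perturbed breathers were observed in a wave tank \cite{chabchoub}. Coppini, Grinevich and Santini \cite{coppini} showed by asymptotic methods that a small gain or loss has an effect of order one on the recurrence of periodic breathers. Random wind was treated by Dostal, Hollm and Kreuzer \cite{dostal}, whose work is the starting point of this paper. They computed sample solutions for white noise and for gusts generated by a continuous autoregressive moving average (CARMA) process, and found a recognizable Peregrine breather both for time dependent and for space dependent wind. Their evidence is numerical and gives neither an error bound nor a range of admissible lead times.

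The stability theory of the breather points in the opposite direction. Instability under Sobolev perturbations was proved by Mu\~noz \cite{munoz}, and numerical and linear instability were reported in \cite{klein,calini}. Rigorous approximation results, such as the proximity estimates of Hennig et al.\ \cite{hennig} and the justification of the breather in dispersive wave equations by Schneider and Thorin \cite{schneider}, concern bounded intervals of the NLS time. Global well-posedness of the unforced equation on a constant background, with bounds that grow exponentially in time, was recently proved by Athanassoulis \cite{athanassoulis}. Bertola and Tovbis \cite{bertola} proved that Peregrine profiles emerge from a class of analytic data in the semiclassical limit, but their method relies on integrability, which the wind destroys. For a forcing of size $\sigma$, continuous dependence bounds the error essentially by $\sigma e^{2T}$, and so requires $T\lesssim\frac12\ln(1/\sigma)$. No persistence theorem for the forced breather beyond this range appears to be known.

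In this work, the dependence on $T$ is removed for wind that depends on time only. The distance to the breather is bounded by the accumulated wind input, with a constant that is the same for all lead times. For zero-mean random wind this extends the admissible lead time from $\ln(1/\sigma)$ to $\sigma^{-2}$. It also shows that time dependent and space dependent wind, which act similarly in short simulations, differ fundamentally over long times.

The model and the breather are recalled in sections~\ref{s:model} and~\ref{s:per}. The main theorem is stated in section~\ref{s:main} and applied to white noise in section~\ref{s:white} and to random wind in section~\ref{s:wind}. The derivations are collected in four appendices.

\section{Wind forced weakly nonlinear waves}\label{s:model}

The envelope $\psi(\xi,\tau)$ of a carrier wave with frequency $\omega$ and wave number $k_c$ is governed by \cite{dostal}
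\[
\ii\psi_\tau-\frac{\omega}{8k_c^2}\psi_{\xi\xi}-\frac12\omega k_c^2|\psi|^2\psi=\ii\tilde\zeta\psi .
\]
Here $\tilde\zeta$ is the Miles growth rate minus the viscous damping rate, and is a function of the wind velocity. For a background amplitude $a_0$, let $\Omega=\omega k_c^2a_0^2/4$, $t=\Omega\tau$, $x=\sqrt2k_c^2a_0\xi$, $\psi=a_0\bar u$ and $\zeta=\tilde\zeta/\Omega$. Then
\begin{equation}\label{nls}
\ii u_t+u_{xx}+2|u|^2u=\ii\zeta u,\qquad x\in\mathbb R .
\end{equation}
If $\zeta=\zeta(t)$, the background can be factored out. With
\[
G(t)=\int_0^t\zeta\dd t',\qquad A=e^{G},\qquad u=A(t)\exp\Big(2\ii\int_0^tA^2\dd t'\Big)\,w,
\]
equation \eqref{nls} becomes
\begin{equation}\label{w}
\ii w_t+w_{xx}+2A(t)^2(|w|^2-1)w=0 .
\end{equation}
This equation makes sense for every continuous $G$. In particular, $G=\sigma W$ with a standard Wiener process $W$ gives white noise forcing in the Stratonovich sense, as in \cite{dostal}. Since $H^1(\mathbb R)$ is an algebra, \eqref{w} has a unique local solution with $w-1\in C_tH^1$, which continues as long as this norm is bounded.

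\section{The deterministic Peregrine solution}\label{s:per}

For $A=1$, equation \eqref{w} is solved by $w=P(x,t-T)$, where
\begin{equation}\label{P}
P(x,s)=1-\frac{1+4\ii s}{x^2+\rho^2},\qquad \rho=\rho(s)=\sqrt{4s^2+1/4}.
\end{equation}
The maximum $|P|=3$ is attained at $x=s=0$. Throughout, the initial condition is
\begin{equation}\label{ic}
u(x,0)=w(x,0)=P(x,-T),\qquad T\ge1 .
\end{equation}
The Fourier transform is normalized by $f(x)=\int\hat f(k)e^{\ii kx}\dd k$, so that products become convolutions and
\begin{equation}\label{Phat}
\widehat{P-1}=-\frac{1+4\ii s}{2\rho}\,e^{-\rho|k|},\qquad \big|\widehat{P-1}\big|=e^{-\rho|k|}.
\end{equation}
The linearization about the background, $q_t=\ii q_{xx}+2\ii(q+\bar q)$, acts on the transforms of $(\re q,\im q)$ through the matrix
\begin{equation}\label{J}
J(k)=\begin{pmatrix}0&k^2\\4-k^2&0\end{pmatrix},\qquad e^{tJ}=\cosh(\lambda t)\,I+\frac{\sinh(\lambda t)}{\lambda}J,\qquad \lambda(k)=|k|\sqrt{4-k^2}.
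\end{equation}
The largest growth rate is $\lambda(\sqrt2)=2$.

\section{Stability under spatially uniform forcing}\label{s:main}

The size of a continuous function $G$ on $[0,L]$ with $G(0)=0$ is measured by
\begin{equation}\label{delta}
\delta=\max_{[0,L]}|G|+\sup_{0<k\le1}k\int_0^LY_k(t)^2\dd t,\qquad
Y_k(t)=G(t)-4k\int_0^te^{-4k(t-t')}G(t')\dd t' .
\end{equation}
The first term is the largest accumulated gain or loss. The second term measures the roughness of $G$ and is quadratic in the forcing. No bound on $\zeta$ itself is required.

\begin{theorem}\label{t:main}
For every $S\ge1$ there are constants $\delta_0\in(0,1)$ and $K$ with the following property. Let $T\ge1$ be arbitrary, and let $G$ satisfy $\delta\le\delta_0$ with $L=2T+S$. Then there is a focusing time $t_*\in(0,2T]$ such that the solution of \eqref{w}, \eqref{ic} exists on $[0,t_*+S]$ and
\begin{equation}\label{main}
\|w(\cdot,t)-P(\cdot,s(t))\|_{H^1}\le K\delta,\qquad 0\le t\le t_*+S .
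\end{equation}
Here $s$ is a Lipschitz function with $s(0)=-T$, $s(t_*)=0$ and $|\dot s-1|\le K\delta$. The focusing time satisfies
\begin{equation}\label{time}
\Big|\int_0^{t_*}A(t)\dd t-T\Big|\le K\delta\,T^{1/3}.
\end{equation}
\end{theorem}

The proof is given in Appendices 1 and 2. It follows that $|u(x,t)|=|P(x,s(t))|+O(\delta)$ uniformly in $x$ and $t$, and that the peak has height $3+O(\delta)$. Since $A=1+G+O(\delta^2)$, the estimate \eqref{time} gives first $t_*-T=O(\delta T)$ and then
\begin{equation}\label{time2}
t_*=T-\int_0^TG(t)\dd t+O\big(\delta^2T+\delta T^{1/3}\big).
\end{equation}
Thus the wind can displace the event by many times its own duration while hardly changing its shape.

The mechanism is as follows. By \eqref{Phat}, the Fourier modes of the breather grow at a rate close to $2|k|$, whereas free perturbations grow at the rate $\lambda(k)=2|k|-|k|^3/4+\dots$. Uniform wind disturbs the modes only in proportion to the exponentially small spectrum which is already present. Relative to this spectrum, the instability therefore acts as a damping of rate $|k|^3/4$. The difficulty is that the coupling between the perturbation and the breather is of the same order $|k|^3$. It is resolved by an exact identity (Lemma~\ref{l:lin}), whose only neutral mode is a shift of the focusing time.

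Several ingredients are classical. Singularities are tracked through the decay of the spectrum as in \cite{sulem}, and norms on a shrinking strip of analyticity are used in the manner of vortex sheet theory \cite{caflisch}. The variables of Appendix~1 turn the NLS into a complex form of the Broer--Kaup system \cite{kaup}, and the neutral mode is removed by modulation \cite{weinstein}. The identity in Lemma~\ref{l:lin} is an intertwining relation of Darboux type, of the kind familiar from the rational solutions of the Korteweg--de Vries equation \cite{adler}.

\section{Excitation by white noise}\label{s:white}

In this section $G=\sigma W$, and constants may depend on $S$.

\begin{corollary}\label{c:white}
For $0<y\le\delta_0$, the conclusions of Theorem~\ref{t:main} hold with $\delta\le y$ with probability at least
\[
1-C\exp\big(-c\,y^2/(\sigma^2T)\big),
\]
where $c,C>0$ do not depend on $\sigma$, $T$ and $y$. If $T\to\infty$ and $\sigma^2T\to0$, then $(t_*-T)/(\sigma T^{3/2})$ converges in distribution to a centered normal variable with variance $1/3$.
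\end{corollary}

\begin{proof}
By \eqref{delta}, $\delta=N_1+N_2^2$, where $N_1$ and $N_2$ are seminorms of $G$. Lemma~\ref{l:rand} in Appendix~3 gives $\EE(N_1+N_2)\le C\sigma\sqrt T$. By Fernique's theorem \cite{fernique}, a measurable seminorm $N$ of a centered Gaussian vector with $\EE N\le M$ satisfies $\mathbb P(N>y)\le C\exp(-cy^2/M^2)$, with absolute constants. Since $N_1+N_2\le y\le1$ implies $\delta\le y$, the first claim follows. In particular, $\delta$ is of order $\sigma\sqrt T$ in probability. The remainder in \eqref{time2}, divided by $\sigma T^{3/2}$, is then of order $\sigma\sqrt T+T^{-2/3}$. Finally, $\int_0^TW\dd t$ is normal with variance $T^3/3$.
\end{proof}

The condition $\sigma^2T\to0$ cannot be relaxed. As $|x|\to\infty$, one has $|u(x,t)|\to e^{\sigma W(t)}$ and $|P(x,s)|\to1$. For every choice of $s$, the distance between $|u|$ and $|P|$ at time $T/2$ is therefore at least $|e^{\sigma W(T/2)}-1|$, and this tends to zero in probability only if $\sigma^2T\to0$.

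\section{Excitation by a random wind process}\label{s:wind}

\subsection{Time dependent wind}

Let $\zeta(t)=\Gamma+\sigma\zeta_1(t)$, where $\zeta_1$ is a fixed, centered, measurable stationary process with finite fourth moment. It is assumed that its covariance function $c_2$ and its fourth-order cumulant function $c_4$ satisfy
\begin{equation}\label{cum}
c_2\in L^1(\mathbb R),\qquad c_4\in L^1(\mathbb R^3).
\end{equation}
This covers the CARMA wind model of \cite{dostal}, provided that the growth rate is a polynomially bounded function of the wind velocity. Indeed, a stable Gaussian CARMA process is strongly mixing at an exponential rate \cite{marquardt}, and $\zeta_1$ then has moments of all orders. If the time arguments of a cumulant are split at their largest gap, Davydov's covariance inequality \cite{doukhan} shows that the cumulant is exponentially small in this gap. This gives \eqref{cum}.

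\begin{corollary}\label{c:wind}
Let $\theta=|\Gamma|T+\sigma\sqrt T\le1$ and $0<y\le\delta_0$. With probability at least $1-C\theta/y$, the conclusions of Theorem~\ref{t:main} hold with $\delta\le y$, and
\[
t_*=T-\frac12\Gamma T^2-\sigma\int_0^T(T-t)\zeta_1(t)\dd t+O\big(y^2T+yT^{1/3}\big).
\]
The constants depend only on $S$ and the law of $\zeta_1$.
\end{corollary}

\begin{proof}
The part $\Gamma t$ of $G$ contributes at most $|\Gamma|\min(L,1/(4k))$ to $|Y_k|$, and hence at most $\Gamma^2L^2/4$ to $k\int_0^LY_k^2\dd t$. Together with Lemma~\ref{l:rand}, this gives $\EE\delta\le C(\theta+\theta^2)$. The claims follow from Markov's inequality and \eqref{time2}.
\end{proof}

For steady wind or pure damping, that is $\sigma=0$, the result is deterministic. If $|\Gamma|T$ is small, the error in \eqref{main} is $O(|\Gamma|T)$, and \eqref{time} gives $t_*=\Gamma^{-1}\ln(1+\Gamma T)+O(|\Gamma|T^{4/3})$.

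\subsection{Space dependent wind}

Wind which varies in space excites unstable modes directly, and the mechanism of section~\ref{s:main} is lost. Let $\mathcal M$ be the Banach algebra of functions whose Fourier transform is the sum of an $L^1$ function and a finite discrete measure, normed by the total variation. It contains the breather and all finite sums of harmonics.

\begin{theorem}\label{t:space}
(a) Let $0<\gamma<1/2$ and $S\ge1$, and let $\zeta\in C_t\mathcal M$ be real with $\|\zeta(t)\|_{\mathcal M}\le\sigma$. If $\sigma$ is sufficiently small and $T\le(\frac12-\gamma)\ln(1/\sigma)$, then the solution of \eqref{nls}, \eqref{ic} satisfies
\[
|u(x,t)-e^{2\ii t}P(x,t-T)|\le\sigma^{\gamma}\qquad(x\in\mathbb R,\ 0\le t\le T+S).
\]
(b) Let $\zeta=\sigma\sum_{j=1}^Nz_j\cos(\kappa_jx+\varphi_j)$ with $z_j>0$, distinct $\kappa_j>0$, and $\lambda_1=\max_j\re\lambda(\kappa_j)>1$. There are $c,c_1>0$, independent of $\sigma$, $T$ and the phases $\varphi_j$, such that for small $\sigma$ and $t_1=\lambda_1^{-1}\ln(c_1/\sigma)$ every solution $u\in C([0,t_1];\mathcal M)$ of \eqref{nls}, \eqref{ic} satisfies
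\[
\inf_{z\in\mathbb C}\ \limsup_{|x|\to\infty}|u(x,t_1)-z|\ge c .
\]
\end{theorem}

The proof in Appendix~4 uses standard arguments, namely Gronwall's inequality and the instability method of Guo and Strauss \cite{guo}. Part (b) holds for every realization of the phases. It states that at time $t_1$ the solution is not uniformly close to any Peregrine breather, although a local peak is not excluded. If the wind spectrum contains the wave number $\sqrt2$, then (a) and (b) match, and the threshold is $\frac12\ln(1/\sigma)$ to leading order.

\section{Conclusion}

The Peregrine breather has been shown to persist under spatially uniform wind for as long as the accumulated wind input is small, however long the lead time. For zero-mean random wind this allows $T\ll\sigma^{-2}$, and the main effect of the wind is a random shift of the focusing time of order $\sigma T^{3/2}$. Space dependent wind can destroy the background already after a time of order $\ln(1/\sigma)$.

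The threshold $\delta_0$ has not been evaluated numerically, so no claim is made that it covers the particular wind speeds simulated in \cite{dostal}. The initial condition is the exact breather, which is why there is no conflict with the instability under general perturbations \cite{munoz}. Whether a rescaled breather still emerges after the wind has changed the background by a factor of order one remains open.

\section*{Appendix 1\quad Equations for the spectrum}

Where $w$ does not vanish, $n=|w|^2$ and $v=-w_x/w$ satisfy, by \eqref{w},
\[
\ii n_t=n_{xx}+2(nv)_x,\qquad \ii v_t=-v_{xx}+(v^2)_x+2A^2n_x .
\]
With $m=\widehat{n-1}$, $V=\hat v$ and $p=V+\ii km/2$, this becomes
\begin{equation}\label{KB}
m_t=2kp+2k\,m*V,\qquad p_t=2k\Big(A^2-\frac{k^2}4\Big)m+k\,V*V+\ii k^2\,m*V .
\end{equation}
The solution is even in $x$ by uniqueness. Hence $m$ is real and even, $V$ is odd, and it suffices to consider $k>0$.

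The corresponding quantities for $P(\cdot,s)$ carry the index $P$. They solve \eqref{KB} with $A=1$ and $t$ replaced by $s$. For $s\le-2$ one has $|P|^2-1=\partial_x^2\ln(x^2+\rho^2)$ and $P=(x^2+\mu^2)/(x^2+\rho^2)$, where $\mu=\sqrt{(2|s|+\ii)^2+1/4}$. With $\nu=\mu-\rho$, it follows that
\[
m_P=ke^{-\rho k},\qquad V_P=-\ii\big(e^{-\rho k}-e^{-\mu k}\big),\qquad R:=\frac{p_P}{m_P}=\frac{1-e^{-\nu k}}{\ii k}+\frac{\ii k}2 .
\]
Since $\nu=\ii+O(\rho^{-2})$ and $\nu'(s)=O(\rho^{-3})$, one obtains for $0<k\le1$
\begin{equation}\label{R}
R=1+O(k^2+\rho^{-2}),\qquad \partial_sR=O(\rho^{-3}),\qquad \rho'(s)=-2+O(\rho^{-2}).
\end{equation}

Relative perturbations of the long waves will be governed by the operator
\[
\mathcal L\phi(k)=12\int_0^kl(k-l)\phi(l)\dd l-k^3\phi(k).
\]

\begin{lemma}\label{l:lin}
Let $\phi$ and $\phi_t$ be bounded and continuous on $(0,k_0]\times[0,t_1]$, with $\phi(\cdot,0)=0$ and
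\[
\phi_t=\tfrac14\mathcal L\phi+k\Lambda(t)+F,
\]
where $\Lambda$ is arbitrary, $|F|\le\epsilon k^3+F_1$, $F_1\ge0$, and $\int_0^{t_1}F_1(k,t)\dd t\le\epsilon$ for every $k$. Then
\[
\Big|\phi(k,t)-\frac k{k_0}\phi(k_0,t)\Big|\le45\,\epsilon .
\]
\end{lemma}

\begin{proof}
Define $\mathcal H\phi(k)=k^3\phi(k)-4\int_0^kl^2\phi(l)\dd l$. For $j\ge0$,
\[
\mathcal Lk^j=-\frac{(j+6)(j-1)}{(j+2)(j+3)}k^{j+3},\qquad \mathcal Hk^j=\frac{j-1}{j+3}k^{j+3}.
\]
Thus $\mathcal Hk=0$, and the identity
\[
\mathcal H\mathcal L=-k^3\mathcal H
\]
holds on polynomials. It extends to $L^1(0,k_0)$, on which both sides are bounded operators. Consequently $\Phi=\mathcal H\phi$ solves $\Phi_t=-\frac14k^3\Phi+\mathcal HF$, where
\[
|\mathcal HF|\le\tfrac53\epsilon k^6+k^3F_1(k,t)+4\int_0^kl^2F_1(l,t)\dd l .
\]
Integration in time gives $|\Phi|\le(\frac{20}3+\frac73)\epsilon k^3=9\epsilon k^3$. For $I(k)=\int_0^kl^2\phi\dd l$ one has $(I/k^4)'=\Phi/k^5$ and $\phi/k=(\Phi+4I)/k^4$. Therefore
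\[
\frac{\phi(k)}k-\frac{\phi(k_0)}{k_0}=\frac{\Phi(k)}{k^4}-\frac{\Phi(k_0)}{k_0^4}-4\int_k^{k_0}\frac{\Phi(l)}{l^5}\dd l ,
\]
and the right-hand side is at most $45\epsilon/k$ in modulus.
\end{proof}

\section*{Appendix 2\quad Proof of Theorem~\ref{t:main}}

Five parameters are fixed in the following order: a small $k_0\in(0,1)$, a large $d$, a large $T_0\ge d$, a small $\eta$, and a small $\delta_0\le\eta$. The letter $C$ and the symbol $O$ denote absolute constants. Constants $C_0$ may depend on $k_0$, and constants $C_1$ on $k_0$ and $d$. All of them may change from line to line, and none depends on $T$.

For $\varrho\ge0$ let $\|f\|_\varrho=\|(1+|k|)e^{\varrho|k|}\hat f\|_{L^2}$. This norm is invariant under conjugation, and $\|f_1f_2\|_\varrho\le C\|f_1\|_\varrho\|f_2\|_\varrho$. The Schr\"odinger group is strongly continuous and isometric for it, so \eqref{w} is locally well-posed in each of these norms. For $s\le-T_0$ one has $\rho\ge2d$, and \eqref{Phat} gives
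\begin{equation}\label{Pnorm}
\|P-1\|_{\rho-d}\le Cd^{-1/2},\qquad\|\partial_sP\|_{\rho-d}\le C .
\end{equation}

Suppose first that $T>T_0$. A time $t_1\in[0,2T]$ is called admissible if the solution exists on $[0,t_1]$ and has the following properties there.
\begin{itemize}
\item[(i)] There is $s(t)\le-T_0$ with $m(k_0,t)=m_P(k_0,s(t))$. This defines $s(t)$, at which $P$, $\rho$ and all quantities with index $P$ are evaluated from now on.
\item[(ii)] The difference $q=w-P$ satisfies $b:=\sup_t\|q\|_{\rho-d}\le\eta$.
\item[(iii)] For $0<k\le k_0$ one has $m=m_Pe^{\phi-r/2}$ and $p=p_Pe^{\phi+r/2}$, with complex $\phi,r$ such that $a:=\sup_{k,t}(|\phi|+|r|)\le\eta$.
\end{itemize}
The time $t_1=0$ is admissible with $a=b=0$. By (i), $\phi(k_0,t)=r(k_0,t)/2$.

By (ii) and \eqref{Pnorm}, the functions $1/P$, $\log w$ and $\log(1+q/P)$ are given by power series which converge in the norm $\|\cdot\|_{\rho-d}$. In particular, \eqref{KB} holds, and its convolutions are bounded and continuous in $(k,t)$. For each $k$, \eqref{KB} is therefore a linear ordinary differential equation with continuous forcing. It follows that $m$ and $p$ are continuous in $k$ and $C^1$ in $t$, that $s$ is $C^1$, and that $m/k$ and $p/k$ are Lipschitz in $t$, uniformly for $0<k\le k_0$.

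Steps 1 to 4 show that $a+b\le C_0\delta$ for every admissible $t_1$. The abbreviations
\[
r_*=\sup_{k,t}|r|,\qquad \epsilon=\delta+r_*+a\,(a+k_0+T_0^{-2})
\]
are used. Note that $\epsilon\le C(a+\delta)$.

\paragraph{Step 1. The quadratic terms.}
For $0<k\le k_0$ let
\[
\Delta_1=\frac{2k\,m*V}m-(\cdots)_P,\qquad\Delta_2=\frac{k\,V*V+\ii k^2m*V}p-(\cdots)_P,
\]
where $(\cdots)_P$ is the preceding expression evaluated for the breather. Each convolution $\int f_1(l)f_2(k-l)\dd l$ is split into an inner part, $0<l<k$, and an outer part.

For $f\in\{m,V,p\}$ and $0<l\le k_0$, property (iii) and \eqref{R} give
\[
f_P(l)=le^{-\rho l}\big(1+O(k_0+T_0^{-2})\big),\qquad f(l)=f_P(l)\big(1+\phi(l)+O(r_*+a^2)\big).
\]
For any $f_1,f_2,f_3\in\{m,V,p\}$ the exponentials cancel in the inner part, and
\begin{align*}
\frac k{f_3(k)}\int_0^kf_1(l)f_2(k-l)\dd l-(\cdots)_P
&=\int_0^kl(k-l)\big[\phi(l)+\phi(k-l)-\phi(k)\big]\dd l+O(k^3\epsilon)\\
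&=\tfrac16\mathcal L\phi+O(k^3\epsilon).
\end{align*}

For the outer part let $z=(m,V)$, $\tilde z=z-z_P$ and $\|f\|_*=\|e^{(\rho-d)l}f\|_{L^2(0,\infty)}$. The components of $\tilde z$ are the transforms of $2\re(\bar Pq)+|q|^2$ and $-\partial_x\log(1+q/P)$. Hence $\|\tilde z\|_*\le Cb$ and $\|z\|_*+\|z_P\|_*\le C$. For $l\le k_0$ one has in addition $|z|+|z_P|\le Cle^{-\rho l}$ and $|\tilde z|\le Cale^{-\rho l}$. Splitting at $l=k_0$, and using $e^{-2(\rho-d)k_0}\le e^{-\rho k_0}\le C_0\rho^{-3/2}$, yields
\[
\big\|e^{-(\rho-d)l}(|z|+|z_P|)\big\|_{L^2(0,\infty)}\le C_0\rho^{-3/2},\qquad
\big\|e^{-(\rho-d)l}\tilde z\big\|_{L^2(0,\infty)}\le C_0(a+b)\rho^{-3/2}.
\]
By parity, each outer part is bounded by two integrals of the form
\[
\int_0^\infty|f_1(k+l)||f_2(l)|\dd l\le e^{-(\rho-d)k}\|f_1\|_*\big\|e^{-(\rho-d)l}f_2\big\|_{L^2(0,\infty)} .
\]
The outer parts for the breather are thus at most $C_1\rho^{-3/2}e^{-\rho k}$. They differ from those for $w$ by at most $C_1(a+b)\rho^{-3/2}e^{-\rho k}$. The factors $k/m$ and $k/p$ are $O(e^{\rho k})$ and differ from their breather values by $O(ae^{\rho k})$. Since also $|\mathcal L\phi|\le3k^3a$, it follows that
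\begin{equation}\label{Delta}
\Delta_1=\tfrac13\mathcal L\phi+O(k^3\epsilon+\mathcal E),\qquad\Delta_2=\tfrac16\mathcal L\phi+O(k^3\epsilon+\mathcal E),
\end{equation}
where $\mathcal E(t)=C_1(a+b+\delta)\rho^{-3/2}$.

\paragraph{Step 2. The modulated equations.}
The two equations \eqref{KB} are divided by $m$ and $p$, respectively, and the corresponding equations for the breather are subtracted. With $\partial_s\log m_P=-k\rho'$, this gives the exact relations
\begin{align}
(\phi-r/2)_t&=2kR(e^r-1)+\Delta_1+k(\dot s-1)\rho',\label{al}\\
(\phi+r/2)_t&=\frac{2k}R\Big[A^2e^{-r}-1-\frac{k^2}4(e^{-r}-1)\Big]+\Delta_2+(\dot s-1)\Big(k\rho'-\frac{\partial_sR}R\Big).\label{be}
\end{align}
At $k=k_0$ the left-hand side of \eqref{al} vanishes, and so
\begin{equation}\label{sdot}
|\dot s-1|\le C(a+\delta)+C_1T_0^{-3/2}(a+b+\delta).
\end{equation}
For large $T_0$ this is at most $C(a+b+\delta)\le C\eta$. For small $\eta$ it follows that $\dot s\ge1/2$. Hence $t_1\le2(T-T_0)$ and
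\begin{equation}\label{E}
E:=\int_0^{t_1}\mathcal E\dd t\le C_1T_0^{-1/2}(a+b+\delta)\le1 .
\end{equation}
By \eqref{R}, replacing $R$ by $1$ in \eqref{al} and \eqref{be} costs $O(k(k^2+\rho^{-2})(r_*+\delta))=O(k^3\epsilon+\mathcal E)$. The term with $k^2/4$ is $O(k^3\epsilon)$, and the term with $\partial_sR$ is $O(\mathcal E)$. Taking the mean and the difference of the two equations, and using \eqref{Delta} and $A=e^G$, gives
\begin{align}
\phi_t&=\tfrac14\mathcal L\phi+k\Lambda(t)+2kA\big(\cosh(r-G)-1\big)+O(k^3\epsilon+\mathcal E),\label{phi}\\
r_t&=-4kA\sinh(r-G)+O\big(k^3(a+\delta)+\mathcal E\big),\label{r}
\end{align}
where $\Lambda=(\dot s-1)\rho'+2(A-1)$.

\paragraph{Step 3. Long waves.}
By \eqref{delta}, $G-Y_k$ is differentiable with derivative $4kY_k$, and $|Y_k|\le2\delta$. Let $h=r-G+Y_k$, and write $A\sinh(r-G)=(1+\chi)(r-G)$, where $|\chi|\le1/2$ for small $\eta$. Then \eqref{r} reads
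\[
h_t=-4k(1+\chi)h+4k\chi Y_k+O\big(k^3(a+\delta)+\mathcal E\big),\qquad h(k,0)=0 .
\]
Consequently $|h|\le h_1+Ch_2+Ck^2(a+\delta)$, where
\[
h_1=2k\int_0^te^{-2k(t-t')}|Y_k(t')|\dd t',\qquad h_2=\int_0^te^{-2k(t-t')}\mathcal E(t')\dd t' .
\]
Young's inequality gives $h_1\le2\delta$, $h_2\le E$, $k\int h_1^2\dd t\le k\int Y_k^2\dd t\le\delta$ and $k\int h_2^2\dd t\le E^2$. The first two bounds imply
\begin{equation}\label{rstar}
r_*\le C(\delta+k_0^2a+E).
\end{equation}
The third term on the right of \eqref{phi} is bounded by
\[
Ck|h-Y_k|^2\le Ck^3\epsilon+Ck(Y_k^2+h_1^2+h_2^2).
\]
Therefore
\begin{equation}\label{F}
\phi_t=\tfrac14\mathcal L\phi+k\Lambda+F,\qquad|F|\le Ck^3\epsilon+F_1,\qquad\int_0^{t_1}F_1\dd t\le C(\delta+E).
\end{equation}
Lemma~\ref{l:lin} and $|\phi(k_0,t)|\le r_*/2$ give $|\phi|\le C(\epsilon+E)$. Together with \eqref{rstar},
\[
a\le C\delta+C(\eta+k_0+T_0^{-2})\,a+CE .
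\]
The constant $C$ is absolute, and $k_0$ is now fixed such that $Ck_0\le1/4$. For large $T_0$ and small $\eta$, \eqref{E} then yields
\begin{equation}\label{a}
a\le C\delta+C_1T_0^{-1/2}\,b .
\end{equation}

\paragraph{Step 4. The full perturbation.}
The difference $q$ satisfies $q(0)=0$ and $q_t=\ii q_{xx}+2\ii(q+\bar q)+f$, with
\[
f=2\ii\big[(|w|^2-1)w-(|P|^2-1)P-q-\bar q\big]+2\ii(A^2-1)(|w|^2-1)w-(\dot s-1)\partial_sP .
\]
Every term in the square bracket contains a factor $q$ or $\bar q$, and at least one further factor $q$, $P-1$ or a conjugate of these. By \eqref{Pnorm},
\[
\|f\|_{\rho-d}\le C\big[(d^{-1/2}+\eta)b+\delta+|\dot s-1|\big].
\]
For $|k|\ge k_0$ one has $\re\lambda(k)\le(2-k_0^2/4)|k|$. Formula \eqref{J} then gives
\[
\|e^{tJ(k)}\|\le C(1+t)e^{(2-k_0^2/4)|k|t},
\]
because $\|J\|\le9$ for $|k|\le3$ and $\|J\|\le C|\lambda|$ for $|k|\ge3$. On the other hand, \eqref{R} and \eqref{sdot} give $\frac{\mathrm d}{\mathrm dt}\rho(s(t))\le-2+k_0^2/8$ for large $T_0$ and small $\eta$. For $t'\le t$ and $|k|\ge k_0$ it follows that
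\[
e^{[\rho(s(t))-\rho(s(t'))]|k|}\,\|e^{(t-t')J(k)}\|\le C(1+t-t')e^{-k_0^3(t-t')/8}.
\]
By Duhamel's formula, the part of $\|q\|_{\rho-d}$ coming from $|k|\ge k_0$ is at most $C_0\sup_t\|f\|_{\rho-d}$.

For $|k|\le k_0$ let $Q=\log(1+q/P)$. Then $|\hat Q|=|V-V_P|/|k|\le Cae^{-\rho|k|}$, and $\|Q-q\|_{\rho-d}\le C(d^{-1/2}+\eta)b$. These wave numbers thus contribute at most $Ca+C(d^{-1/2}+\eta)b$. Adding both parts and using \eqref{sdot},
\[
b\le C_0\big[\delta+a+(d^{-1/2}+\eta)b\big]+C_1T_0^{-3/2}(a+b+\delta).
\]
Now $d$ is fixed such that $C_0d^{-1/2}\le1/4$. For large $T_0$ and small $\eta$ this gives $b\le C_0(\delta+a)$. Inserting this into \eqref{a}, and enlarging $T_0$ once more, yields
\begin{equation}\label{ab}
a+b\le C_0\delta,\qquad|\dot s-1|\le C_0\delta,\qquad E\le C_0\delta .
\end{equation}

\paragraph{Step 5. Continuation.}
Let $\delta_0$ be so small that $C_0\delta_0\le\eta/2$, and let $t_0$ be the supremum of the admissible times. The $H^1$ norm of $w-1$ is bounded on $[0,t_0)$, so the solution extends to $t_0$. Property (ii) passes to the limit by weak lower semicontinuity of the norm, and (i) and (iii) by continuity. Hence $t_0$ is admissible, and $t_0\le2(T-T_0)$.

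Suppose that $s(t_0)<-T_0$. By local well-posedness, $w-1$ extends beyond $t_0$, continuously in the fixed norm $\|\cdot\|_\varrho$ with $\varrho=\rho(s(t_0))-d$. Property (i) continues to define a $C^1$ function $s$. Since $\dot s(t_0)>0$, one has $\rho-d\le\varrho$ for slightly later times, so (ii) persists by \eqref{ab}. Property (iii) persists as well, since $m/k$ and $p/k$ are continuous in $t$ uniformly in $k$, while $m_P/k$ and $p_P/k$ are uniformly continuous in $t$ and bounded away from zero. This contradicts the definition of $t_0$. Therefore $s(t_0)=-T_0$, and \eqref{main} holds on $[0,t_0]$.

Set $t_*=t_0+T_0\le2T$ and $s(t)=t-t_*$ for $t\ge t_0$. If $T\le T_0$, set instead $t_0=0$, $t_*=T$ and $s(t)=t-T$. The remaining interval $[t_0,t_*+S]$ has length at most $T_0+S$. On it, $P-1$ is bounded in $H^1$ and $|A^2-1|\le C\delta$, while $\|q(t_0)\|_{H^1}\le C_0\delta$. Gronwall's inequality in $H^1$ gives existence and \eqref{main} on this interval, if $\delta_0$ is small in terms of $T_0+S$.

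\paragraph{Step 6. The focusing time.}
For $T\le T_0$, the bound \eqref{time} follows from $|A-1|\le C\delta$. Otherwise, \eqref{F} is integrated over $[0,t_0]$ at $k=k_0T^{-1/3}$. Since $k^3t_0\le2$, the bounds \eqref{ab} give
\[
k\Big|\int_0^{t_0}\Lambda\dd t\Big|\le a+Ck^3t_0(a+\epsilon)+C(\delta+E)\le C_0\delta .
\]
Moreover $\Lambda=2(A-\dot s)+(\dot s-1)(\rho'+2)$, and the integral of the last term is at most $C_0\delta$ in modulus by \eqref{R}. Hence $|\int_0^{t_0}A\dd t-(T-T_0)|\le C_0\delta T^{1/3}$. Adding $\int_{t_0}^{t_*}A\dd t=T_0+O(T_0\delta)$ proves \eqref{time}.\qed

\section*{Appendix 3\quad Size of the random forcing}

\begin{lemma}\label{l:rand}
Let $X=W$, or let $X(t)=\int_0^t\zeta_1\dd t'$ with $\zeta_1$ as in \eqref{cum}. Let $Y_k$ be formed from $X$ as in \eqref{delta}, and let $Z_k=k\int_0^LY_k^2\dd t$. Then, with $C$ depending only on the law of $X$,
\[
\EE\max_{[0,L]}X^2\le CL,\qquad\EE\sup_{0<k\le1}Z_k\le CL\qquad(L\ge1).
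\]
\end{lemma}

\begin{proof}
For $X=W$, $c_2$ is to be read as the Dirac measure and $c_4=0$. An increment of $X$ over a time $h$ has fourth moment at most $3\|c_2\|_1^2h^2+\|c_4\|_1h$. In the correlated case it is also at most $h^4\EE\zeta_1^4$. Hence it is at most $Ch^2$ for all $h$, and Kolmogorov's continuity theorem, applied to $L^{-1/2}X(L\,\cdot)$, gives the first bound.

For $k\le1/L$ one has $Z_k\le4\max X^2$. For $k\le k'\le2k$,
\[
Y_{k'}(t)=Y_k(t)-4(k'-k)\int_0^te^{-4k'(t-t')}Y_k(t')\dd t',
\]
so that $Z_{k'}\le\frac92Z_k$ by Young's inequality. It thus suffices to consider the values $k_j=2^j/L\le1$, $j\ge0$.

Now $Y_k(t)=\int_0^te^{-4k(t-t')}\dd X(t')$. The kernel is bounded by $1$, and its integral in either variable is at most $1/(4k)$. Let $\varkappa_2(t,t')$ be the covariance of $Y_k(t)$ and $Y_k(t')$, and let $\varkappa_4(t,t')$ be the joint cumulant of $Y_k(t),Y_k(t),Y_k(t'),Y_k(t')$. Then
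\[
|\varkappa_2|\le\frac{\|c_2\|_1}{8k},\qquad\int|\varkappa_2|\dd t'\le\frac{\|c_2\|_1}{16k^2},\qquad\int|\varkappa_4|\dd t'\le\frac{\|c_4\|_1}{16k^2}.
\]
For $k\le1$ it follows that $\EE Z_k\le CL$ and
\[
\operatorname{Var}Z_k=k^2\iint(2\varkappa_2^2+\varkappa_4)\dd t\dd t'\le CL/k .
\]
Since $\sum_j1/k_j\le2L$, one obtains $\EE\max_jZ_{k_j}\le CL+(\sum_j\operatorname{Var}Z_{k_j})^{1/2}\le CL$.
\end{proof}

\section*{Appendix 4\quad Proof of Theorem~\ref{t:space}}

In this appendix $w=e^{-2\ii t}u$, and all norms are those of $\mathcal M$. The equation
\[
w_t=\ii w_{xx}+2\ii(|w|^2-1)w+\zeta w
\]
is locally well-posed in $\mathcal M$. The symmetric part of $J(k)$ has eigenvalues $\pm2$, so the linearized flow \eqref{J} has norm at most $Ce^{2t}$ on $\mathcal M$.

(a) Let $q=w-P(\cdot,t-T)$. By \eqref{Phat}, $\|P-1\|=2/\rho\le4$. As long as $\|q\|\le1/T$, Duhamel's formula gives
\[
\|q(t)\|\le C\int_0^te^{2(t-t')}\Big[\Big(\frac1{\rho(t'-T)}+\frac1T\Big)\|q(t')\|+\sigma\Big]\dd t' .
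\]
The integral of $1/\rho(t'-T)$ over $[0,T+S]$ is at most $\ln T+C_S$, where $C_S$ depends only on $S$. Gronwall's inequality therefore yields
\[
\|q\|\le C_S\,\sigma T^Ce^{2T}\le C_S\,\sigma^{2\gamma}\big(\ln(1/\sigma)\big)^C .
\]
For small $\sigma$ this is less than $\sigma^\gamma<1/T$, so the bound continues up to $t=T+S$.

(b) The functions with integrable Fourier transform form a closed ideal of $\mathcal M$. Hence the part $1+v$ of $w$ with discrete spectrum solves the same equation, with $v(0)=0$. By the Riemann--Lebesgue lemma, $w-1-v\to0$ as $|x|\to\infty$. Let $v_1$ solve $\partial_tv_1=\ii\partial_x^2v_1+2\ii(v_1+\bar v_1)+\zeta$ with $v_1(0)=0$. By \eqref{J},
\[
\re v_1=\sigma\sum_jz_j\frac{\sinh(\lambda(\kappa_j)t)}{\lambda(\kappa_j)}\cos(\kappa_jx+\varphi_j),\qquad\|v_1\|\le B\sigma e^{\lambda_1t},
\]
where $B$ depends only on the $z_j$ and $\kappa_j$. The remaining terms in the equation for $v$ are bounded by a constant times $\sigma\|v\|+\|v\|^2$. Since $2\lambda_1>2$, Duhamel's formula gives $\|v-v_1\|\le B'(\sigma e^{\lambda_1t})^2$ as long as $\|v\|\le2B\sigma e^{\lambda_1t}\le1$. If $c_1$ is small, this condition holds up to the time $t_1$, at which $\sigma e^{\lambda_1t_1}=c_1$.

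Choose $j$ with $\lambda(\kappa_j)=\lambda_1$. For small $\sigma$, the coefficient of $e^{\ii\kappa_jx}$ in $\re v(t_1)$ has modulus at least $c:=z_jc_1/(8\lambda_1)-B'c_1^2$, which is positive for small $c_1$. For every $z\in\mathbb C$, this coefficient equals the spatial mean value of $e^{-\ii\kappa_jx}\re(w-z)$. Its modulus is therefore at most $\limsup_{|x|\to\infty}|w(x,t_1)-z|$.\qed

\begin{thebibliography}{99}\small
\bibitem{adler} M. Adler, J. Moser, On a class of polynomials connected with the Korteweg--de Vries equation, Commun. Math. Phys. 61 (1978).
\bibitem{athanassoulis} A. G. Athanassoulis, Global well-posedness for the focusing Gross--Pitaevskii equation in the one-dimensional Zhidkov space, arXiv:2611.34274.
\bibitem{bertola} M. Bertola, A. Tovbis, Universality for the focusing nonlinear Schr\"odinger equation at the gradient catastrophe point, Commun. Pure Appl. Math. 66 (2013).
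\bibitem{caflisch} R. E. Caflisch, O. F. Orellana, Singular solutions and ill-posedness for the evolution of vortex sheets, SIAM J. Math. Anal. 20 (1989).
\bibitem{calini} A. Calini, C. M. Schober, Linear instability of the Peregrine breather: numerical and analytical investigations, arXiv:1803.06584.
\bibitem{chabchoub} A. Chabchoub, N. Hoffmann, H. Branger, C. Kharif, N. Akhmediev, Experiments on wind-perturbed rogue wave hydrodynamics using the Peregrine breather model, Phys. Fluids 25 (2013).
\bibitem{coppini} F. Coppini, P. G. Grinevich, P. M. Santini, The effect of a small loss or gain in the periodic NLS anomalous wave dynamics. I, arXiv:1910.13176.
\bibitem{dostal} L. Dostal, M. Hollm, E. Kreuzer, Study on the behavior of weakly nonlinear water waves in the presence of random wind forcing, arXiv:1909.11761.
\bibitem{doukhan} P. Doukhan, Mixing: Properties and Examples, Springer, 1994.
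\bibitem{fernique} X. Fernique, Int\'egrabilit\'e des vecteurs gaussiens, C. R. Acad. Sci. Paris 270 (1970).
\bibitem{guo} Y. Guo, W. A. Strauss, Instability of periodic BGK equilibria, Commun. Pure Appl. Math. 48 (1995).
\bibitem{hennig} D. Hennig, N. I. Karachalios, D. Mantzavinos, J. Cuevas-Maraver, I. G. Stratis, On the proximity between the wave dynamics of the integrable focusing nonlinear Schr\"odinger equation and its non-integrable generalizations, arXiv:2307.16408.
\bibitem{kaup} D. J. Kaup, A higher-order water-wave equation and the method for solving it, Prog. Theor. Phys. 54 (1975).
\bibitem{kharif} C. Kharif, R. A. Kraenkel, M. A. Manna, R. Thomas, The modulational instability in deep water under the action of wind and dissipation, J. Fluid Mech. 664 (2010).
\bibitem{klein} C. Klein, M. Haragus, Numerical study of the stability of the Peregrine breather, arXiv:1507.06766.
\bibitem{leblanc} S. Leblanc, Amplification of nonlinear surface waves by wind, Phys. Fluids 19 (2007).
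\bibitem{marquardt} T. Marquardt, R. Stelzer, Multivariate CARMA processes, Stochastic Process. Appl. 117 (2007).
\bibitem{munoz} C. Mu\~noz, Instability in nonlinear Schr\"odinger breathers, Proyecciones 36 (2017).
\bibitem{onorato} M. Onorato, D. Proment, Approximate rogue wave solutions of the forced and damped nonlinear Schr\"odinger equation for water waves, Phys. Lett. A 376 (2012).
\bibitem{peregrine} D. H. Peregrine, Water waves, nonlinear Schr\"odinger equations and their solutions, J. Austral. Math. Soc. Ser. B 25 (1983).
\bibitem{schneider} G. Schneider, N. Thorin, Approximate Peregrine solitons in dispersive nonlinear wave equations, arXiv:2507.01632.
\bibitem{sulem} C. Sulem, P.-L. Sulem, H. Frisch, Tracing complex singularities with spectral methods, J. Comput. Phys. 50 (1983).
\bibitem{weinstein} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985).
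\bibitem{zakharov} V. E. Zakharov, Stability of periodic waves of finite amplitude on the surface of a deep fluid, J. Appl. Mech. Tech. Phys. 9 (1968).
\end{thebibliography}

\end{document}
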